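# Adversarial Robustness of Sampled Manifolds and the Homological Max-Flow Min-Cut Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos Hoefgeest and Slot measure the robustness of a homology class by the number of data points that must be deleted to destroy it. They show that this minimum cut is hard to compute, and that a homological max-flow min-cut theorem fails. We determine minimum cuts and maximum flows asymptotically, in every dimension and codimension, when the data consist of $n$ random points on a $d$-manifold. For a $p$-dimensional class at a small scale $r$, the minimum cut divided by $nr^p$ converges to the least weighted area of a cycle crossing the class. This holds for Rips and Čech complexes, even at bounded average degree. For dense Čech complexes, the largest number of vertex-disjoint representatives, divided by $nr^p$, converges to the value of a continuous packing problem. On the flat torus, the ratio of the two limits is the density of the thinnest covering of $\mathbb R^p$ by equal balls. Finally, we give a polynomial-time certificate of robustness that is valid for every input and within a constant factor of the truth on dense samples. It certifies on the order of $nr^p$ deletions, where Hausdorff stability accounts for $nr^d$.

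## 1 Introduction

The basic statistical model of topological data analysis is a random sample from a manifold $M$. Once the sample is dense enough, its Čech and Rips complexes have the homology of $M$ [16, 19]. Some of the points may be untrustworthy, so one would like to know how many of them a given feature can do without.

**Robustness in the worst case.** Roos Hoefgeest and Slot [20] formalize this through *homological cuts*, which are sets of simplices that meet every representative of a class. They prove that minimum cuts are NP-hard to find, and that their linear programming relaxation, a flow problem, is not tight. Related hardness results appear in [2, 17]. For the Rips filtration, they give a sufficient condition for robustness in terms of the Hausdorff distance. Deleting $k$ out of $n$ points can move a sample by about $(k/n)^{1/d}$ in this distance. At scale $r$, such a condition therefore accounts for about $nr^d$ deletions.

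**Robustness of samples.** These results leave the following open.

**Question 1.1.** How robust are the features of a sampled manifold, and how much of their robustness is witnessed by flows?

We answer both parts with limit theorems, and show that witnesses of the correct order can be found efficiently.

### 1.1 Homological cuts and flows in a sample

Let $M\subset\mathbb R^N$ be a closed, connected, smooth $d$-manifold. Coefficients lie in a finite field $\mathbb F$, and $M$ is oriented unless $\mathbb F$ has characteristic two. Fix $1\le p\le d-1$, put $q=d-p$, and let $\gamma\in H_p(M)$ be non-zero. Let $X_n$ consist of $n$ independent points with a continuous density $\rho>0$ on $M$.

For a finite set $Y$, we write $K_r(Y)$ for either the Rips complex (subsets of diameter at most $r$) or the Čech complex (subsets of a closed Euclidean ball of radius $r$). Let $\pi$ be the nearest-point projection onto $M$. For $Y\subset M$ and small $r$, realizing simplices linearly and projecting gives a map $K_r(Y)\to M$, also denoted $\pi$.

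**Definition 1.2.** A finite set $Y\subset M$ *carries* $\gamma$ at scale $r$ if $\gamma\in\pi_*H_p(K_r(Y))$. For a finite set $X\subset M$:

- $\operatorname{cut}_r(X,\gamma)$ is the least size of a set $A$ such that $X\setminus A$ does not carry $\gamma$;
- $\operatorname{flow}_r(X,\gamma)$ is the largest number of disjoint subsets of $X$ that carry $\gamma$;
- $\operatorname{flow}^*_r(X,\gamma)$ is the largest total non-negative weight that can be placed on carrying subsets so that each point receives weight at most one.

Clearly $\operatorname{flow}\le\operatorname{flow}^*\le\operatorname{cut}$. If $nr^d\ge C\log n$, then $\pi_*$ is an isomorphism with high probability (see Lemma 3.2). In that case $\operatorname{cut}_r$ is exactly the minimum homological vertex cut of [20]. At smaller scales it is the persistent version: the number of deletions needed to keep $\gamma$ from being born by scale $r$.

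### 1.2 Cuts and flows in the manifold

For a cycle $S$ in $M$ and a function $f\ge0$, let $\mathbf M_f(S)$ be the integral of $f$ over $S$, ignoring coefficients (see Section 2). Writing $\gamma\cdot S$ for the intersection number, set
$$\operatorname{Cut}(\gamma,f)=\inf\{\mathbf M_f(S): S\text{ is a $q$-cycle with }\gamma\cdot S\ne0\},$$
$$\operatorname{Area}(\gamma,f)=\inf\{\mathbf M_f(Z): Z\text{ is a $p$-cycle representing }\gamma\}.$$
The fractional packing number of representatives of $\gamma$ under the capacity $\rho$ is, in its dual form,
$$\operatorname{Flow}(\gamma,\rho)=\inf\Big\{\frac{\int_M f\rho}{\operatorname{Area}(\gamma,f)}: f>0\text{ continuous}\Big\}.$$

### 1.3 Main contributions

Throughout, $r=r_n\to0$, and $\omega_p$ is the volume of the unit ball in $\mathbb R^p$.

**Minimum cuts.** Our first result identifies robustness with a Plateau problem.

**Theorem 1.3.** There is a non-decreasing function $\tau:(0,\infty]\to[0,\infty)$, depending only on $d,p,\mathbb F$ and the type of complex, and there is $\lambda_0=\lambda_0(M,\rho,p)$, such that the following holds. If $nr^d\to\lambda\in(\lambda_0,\infty]$, then
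$$\frac{\operatorname{cut}_r(X_n,\gamma)}{nr^p}\longrightarrow\operatorname{Cut}\big(\gamma,\tau(\lambda\rho)\rho\big)\quad\text{in probability.}$$
For the Čech complex, $\tau(\infty)=\omega_p$. For the Rips complex, $2^{-p}\omega_p\le\tau(\infty)\le(\frac p{2p+2})^{p/2}\omega_p$, and both bounds equal $1$ when $p=1$.

Since $\operatorname{cut}_r$ is monotone in $r$, this determines how long an adversary can postpone a birth.

**Corollary 1.4.** Suppose that $k/n\to0$ and $n(k/n)^{d/p}\to\infty$. The least scale at which $X_n\setminus A$ carries $\gamma$ for every $|A|\le k$ is asymptotic, in probability, to
$$\Big(\frac{k}{\tau(\infty)\operatorname{Cut}(\gamma,\rho)\,n}\Big)^{1/p}.$$

The exponent depends on the dimension of the feature and not on that of the manifold.

**Maximum flows.** Let $\theta_p$ be the least density of a covering of $\mathbb R^p$ by equal balls.

**Theorem 1.5.** For the Čech complex, if $nr^d/\log n\to\infty$, then
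$$\frac{\operatorname{flow}_r(X_n,\gamma)}{nr^p}\longrightarrow\frac{\omega_p}{\theta_p}\operatorname{Flow}(\gamma,\rho)\quad\text{in probability,}$$
and $\operatorname{flow}^*_r$ has the same limit. The ratio of minimum cut to maximum flow thus tends to $\theta_p\operatorname{Cut}(\gamma,\rho)/\operatorname{Flow}(\gamma,\rho)$.

**Corollary 1.6.** For uniform samples of the flat torus $(\mathbb R/\mathbb Z)^d$, embedded as a product of circles, and the class of a coordinate $p$-torus, this ratio tends to $\theta_p$.

On the torus, max-flow min-cut therefore holds asymptotically for $p=1$. It fails by the factor $2\pi/\sqrt{27}$ for $p=2$, and by a factor growing at least linearly in $p$ in general [6].

**Efficient certificates.** Up to a constant factor, flows certify robustness for both complexes. They can be found without knowing $M$ or $d$.

**Theorem 1.7.** Fix $N$ and $p$. There is a deterministic polynomial-time algorithm that takes a finite set $X\subset\mathbb R^N$, a scale $r$ and a non-zero class $\xi\in H_p(K_r(X))$, and outputs a fractional packing of representatives of $\xi$. Its value is always a lower bound for the minimum homological vertex cut of $\xi$.

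There are constants $c,C>0$, depending on $M,\rho,p,\mathbb F$, such that if $X=X_n$ and $nr^d\ge C\log n$, then with high probability, for every $\xi$, the value is at least $cnr^p$ and the minimum cut is at most $Cnr^p$.

**Related work.** The closest precedents for Theorem 1.3 concern cuts in graphs, which converge to hypersurfaces. These include laws of large numbers for lattices [5, 15] and continuum limits for point clouds [4, 12, 18]. In higher codimension, see [13] for the homogenization of one-dimensional currents and [8] for height-function models of random minimal surfaces. Bobrowski and Skraba [3] use geometric measure theory to prove a law of large numbers for extreme cycles in random Čech complexes. Gorski [14] detects first homology at bounded average degree.

Our proof follows the subadditive and blow-up methods of homogenization [7, 11]. The main difficulty is that a vertex cut is an arbitrary set of points, and a sparse complex has many holes of its own. Proposition 3.3 extracts from a cut a single cycle of bounded area that has zero intersection with all surviving chains.

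**Scope.** Our results concern scales tending to zero. They do not address the complex just before the death of a long bar, which [20] uses to define robustness of the bar. We do not determine the Rips constant for $p\ge2$, or the best $\lambda_0$.

## 2 Preliminaries

We write *whp* for "with probability tending to one". The constants $c,C$ may change from line to line and never depend on $r$, which is assumed small. Every simplex of $K_r$ has diameter at most $2r$, and $\pi$ moves its points by $O(r^2)$.

### 2.1 Flat chains

We use flat chains over $\mathbb F$, giving every non-zero coefficient norm one [10, 22]. A chain $T$ has mass $\mathbf M(T)$, mass measure $\|T\|$ and support $\operatorname{spt}T$. We put $\mathbf M_f(T)=\int f\,d\|T\|$ and write $T|_Q$ for the restriction to $Q$. Flat chains compute the homology of $M$ and of its open subsets. We need the following standard results [9, 10, 21, 22].

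**(G1) Deformation.** For a flat $k$-chain $T$ in Euclidean space and $h>0$, one can write $T=P+E+\partial R$, where $P$ is a combination of $k$-faces of a cubical grid of mesh $h$. Here $\mathbf M(P)\le C\mathbf M(T)$ and $\mathbf M(R)\le Ch\mathbf M(T)$. The chains $P,R$ lie within $Ch$ of $\operatorname{spt}T$, and $E,\partial P$ lie within $Ch$ of $\operatorname{spt}\partial T$.

**(G2) Compactness.** The cycles in $M$ of mass at most $m$ form a compact set in the flat norm. Two cycles in $M$ at small flat distance differ by the boundary of a chain in $M$, whose mass tends to zero with that distance.

**(G3) Rectifiability.** Every chain of finite mass is rectifiable.

**Intersection numbers.** For a singular $p$-chain $c$ and a flat $q$-chain $T$, the number $c\cdot T$ is defined when each misses the boundary of the other. It is bilinear, and $c\cdot\partial R=0$ if $\partial c$ misses $\operatorname{spt}R$. We use Poincaré duality in the following form.

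**(D)** Let $G\subset M$ be open, and let $O$ be an open neighborhood of $M\setminus G$. Every linear functional on $H_p(M,G)$ is given, on chains with boundary outside $O$, by intersection with a $q$-cycle in $O$.

### 2.2 Boxes

Let $\Phi$ be the orthogonal projection onto a tangent space $T_xM$, in orthonormal coordinates centered at $x$. Near $x$ it is a chart of $M$. A *box* $Q$ of side $\ell$ is the preimage in this chart of $(-\ell/2,\ell/2)^d$, and $tQ$ is the concentric box of side $t\ell$. Its *central $k$-disk* $D$ is the preimage of the cube spanned by the first $k$ coordinates. The map $\Phi$ is linear and $1$-Lipschitz. Its inverse on the box is $(1+\zeta)$-Lipschitz, where $\zeta\to0$ as $\ell\to0$.

**Lemma 2.1.** Let $S$ be a $k$-cycle of finite mass in $M$, and let $\varepsilon>0$ be small. There are finitely many boxes $Q_i$ with disjoint closures and sides $\ell_i<\varepsilon$, and non-zero $a_i\in\mathbb F$, such that
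$$\big|\|S\|(Q_i)-\ell_i^k\big|\le\varepsilon\ell_i^k,\qquad\|S\|\big(M\setminus\textstyle\bigcup_iQ_i\big)\le\varepsilon,$$
$$S|_{Q_i}=a_iD_i+E_i+\partial R_i,\qquad\mathbf M(E_i)\le\varepsilon\ell_i^k,\qquad\mathbf M(R_i)\le\varepsilon\ell_i^{k+1}.$$
Moreover:

1. For all small $r$, the cycle $S$ is homologous to a cycle $\sum_i a_iD_i+E$, where $\operatorname{spt}E$ is covered by $C\varepsilon(1+\mathbf M(S))r^{-k}$ balls of radius $r$.
2. Suppose $\varepsilon$ is small in terms of $\beta>0$. For each cycle $S'$ sufficiently close to $S$ in the flat norm, and each $i$, there is a chain $R$ in $M$ with $\mathbf M(R)\le C\varepsilon\ell_i^{k+1}$ and $S'-a_iD_i=\partial R$ inside $(1-\beta)Q_i$.

The proof is in Appendix A.

## 3 Homological cuts and cycles of bounded area

### 3.1 Lifting cycles to the complex

Put $\Lambda_0=3(p+2)$ and $\eta_0=1/(20\Lambda_0^2)$. A finite set $Y\subset M$ is *dense at* $x\in M$ if every point of $M\cap B(x,\Lambda_0r)$ is within $\eta_0r$ of $Y$. The next lemma is a local version of familiar reconstruction results [1, 16]. It is proved in Appendix A.

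**Lemma 3.1.** If $Y$ is dense at $x$ and $r\le t\le\Lambda_0r$, then $K_r(Y\cap B(x,t))$ is contractible.

**Lemma 3.2.** Suppose that $Y$ is dense at every point of an open set $G\subset M$. Let $c$ be a $p$-chain of $K_r(Y)$, and $b$ a singular chain in $G$, such that $\pi(c)+b$ is a cycle. Then $Y$ carries its class. If $G=M$, then $\pi_*$ is an isomorphism in degree $p$.

*Proof.* Use ordered simplicial chains, which $\pi$ embeds into singular chains. Let $\mathcal C$ be generated by their images and by the singular simplices in $G$ of diameter less than $3r$. By subdivision we may change $b$ by a boundary so that $b\in\mathcal C$.

We define a chain map $\iota$ from $\mathcal C$ to the chains of $K_r(Y)$, in degrees up to $p+1$. On simplices coming from $K_r(Y)$ it inverts $\pi$. It sends any other vertex to a nearest point of $Y$. For any other $j$-simplex $\sigma$, with first vertex $x$, let $\iota(\sigma)$ be a filling of $\iota(\partial\sigma)$ in $K_r(Y\cap B(x,3(j+1)r))$. This exists by induction and Lemma 3.1.

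Both $\sigma$ and $\pi\iota(\sigma)$ lie in a geodesic ball of radius $O(r)$. The same induction thus gives a chain homotopy in $M$ between $\pi\iota$ and the inclusion, which proves the first claim. The second follows since $\iota\pi$ is the identity. ∎

### 3.2 Extracting a cycle from a cut

Fix $\eta\le\eta_0$. Partition $M$ into *cells* of diameter at most $\eta r$ and volume of order $(\eta r)^d$, for instance the Voronoi cells of a net. Let $\Lambda$ be a constant much larger than $\Lambda_0$ and the constant in (G1). Two cells are *adjacent* if their distance is at most $3\Lambda r$. A connected set of cells is *large* if it has at least $r^{-1/2}$ members.

Given $Y$, a *cluster* is a connected component of the set of cells containing no point of $Y$. Let $B(Y)$ be the union of the large clusters.

**Proposition 3.3.** Suppose that $Y$ does not carry $\gamma$, and that $B=B(Y)$ consists of $b$ cells. There is a $q$-cycle $S$ within $(\Lambda-5)r$ of $B$ such that $\gamma\cdot S\ne0$, $\mathbf M(S)\le Cbr^q$, and the following holds.

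$(*)$ Let $Y'\subset M$ be a finite set all of whose points within $2\Lambda r$ of $B$ belong to $Y$. If $c$ is a $p$-chain of $K_r(Y')$ and $\partial c$ has no vertex within $\Lambda r$ of $B$, then $\pi(c)\cdot S=0$.

*Proof.* Let $U$ be the union of all clusters, and let $G$ be the set of points farther than $\Lambda_0r$ from $U$. Then $Y$ is dense at every point of $G$. Consider the subspace of $H_p(M,G)$ formed by the classes $\pi(c)$, where $c$ is a chain of $K_r(Y)$ with $\pi(\partial c)$ in $G$. By Lemma 3.2, it does not contain the image of $\gamma$. Some functional therefore vanishes on it and not on $\gamma$.

By (D), represent this functional by a cycle within $(\Lambda_0+1)r$ of $U$. Apply (G1) with $h=r$ and project back to $M$. We obtain a projected grid cycle $S_1$ within $(\Lambda-5)r$ of $U$, with $\gamma\cdot S_1\ne0$. For chains $c$ of $K_r(Y)$,
$$\pi(c)\cdot S_1=0\quad\text{whenever $\partial c$ has no vertex within $\Lambda r$ of $U$.}\tag{1}$$

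Distinct clusters are more than $3\Lambda r$ apart, so $S_1$ splits into one cycle for each cluster. The cycle of a cluster that is not large has diameter $O(r^{1/2})$, and hence bounds in $M$. Let $S$ be the sum of the remaining cycles. Then $\gamma\cdot S\ne0$. Only $O(b)$ grid faces contribute to $S$, which gives the mass bound.

For $(*)$, let $c'$ consist of the simplices of $c$ that have a vertex within $\Lambda r$ of $B$. This is a chain of $K_r(Y)$. A face with such a vertex has the same coefficient in $\partial c'$ as in $\partial c$, namely zero. The vertices of $\partial c'$ are thus farther than $\Lambda r$ from $B$. They are within $(\Lambda+2)r$ of $B$, so they are also farther than $\Lambda r$ from the other clusters. Now $\pi(c-c')$ misses $S$, and $\pi(c')$ misses $S_1-S$. By (1), $\pi(c)\cdot S=\pi(c')\cdot S_1=0$. ∎

Large clusters are expensive to create in a random sample.

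**Lemma 3.4.** Given $\eta$ and $\delta\in(0,1)$, there is $\lambda(\eta,\delta)$ with the following property. Let $X$ be a Poisson process of intensity $n\rho$, with $nr^d\ge\lambda(\eta,\delta)$. Then whp every large connected set $W$ of cells contains between $(1-\delta)n\rho(W)$ and $(1+\delta)n\rho(W)$ points of $X$.

*Proof.* The adjacency graph has $O(r^{-d})$ vertices and maximum degree at most some $\Delta$ independent of $r$. It has $O(r^{-d})(e\Delta)^m$ connected sets of size $m$. By Chernoff's bound, each fails with probability at most $2\exp(-c\delta^2\eta^dnr^dm)$. Sum over $m\ge r^{-1/2}$. ∎

We set $\lambda_0=\lambda(\eta_0,1/2)$, and take $\eta=\eta_0$ unless stated otherwise.

## 4 Asymptotics of the minimum homological cut

In this section $X$ is a Poisson process of intensity $n\rho$. This suffices for Theorem 1.3: the cut is monotone in the point set, and whp $X_n$ lies between Poisson processes of intensities $(n\pm n^{2/3})\rho$. Note that $nr^p=(nr^d)r^{-q}$.

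### 4.1 The flat problem

Let $\Pi=\mathbb R^q\times\{0\}\subset\mathbb R^d$, and let $Y$ be a finite subset of the cube $(-L/2,L/2)^d$, with $L\ge100$. The *rim* consists of the points within distance $10$ of the boundary of the cube. Call $A\subset Y$ a *pinned cut* if

- it contains all points of $Y$ in the rim that are within distance $10$ of $\Pi$, and
- $c\cdot\Pi=0$ for every $p$-chain $c$ of $K_1(Y\setminus A)$ whose boundary has all its vertices in the rim.

The first condition ensures that $c\cdot\Pi$ is defined. Pinned cuts restrict to pinned cuts of subsets. Let $m_L(\mu)$ be the least size of a pinned cut of a Poisson process of intensity $\mu$, and set
$$\sigma_0(\mu)=\inf_{L\ge100}\mathbb E\,m_L(\mu)/L^q.$$

**Lemma 4.1.** As $L\to\infty$, we have $m_L(\mu)/L^q\to\sigma_0(\mu)$ in mean. The ratio $\sigma_0(\mu)/\mu$ is non-decreasing. It is at most $\omega_p$ for the Čech complex, and at most $(\frac p{2p+2})^{p/2}\omega_p$ for the Rips complex.

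*Proof.* Inside a cube of side $L'\gg L$, place $\lfloor L'/L\rfloor^q$ disjoint cubes of side $L$ centered on $\Pi$. Take a minimum pinned cut in each. Add all points within distance $10$ of $\Pi$ that lie in the large rim or in no small cube.

We claim that the result is a pinned cut. Let $c$ be a surviving chain with boundary in the large rim. Its simplices inside one small cube form a chain with boundary in the rim of that cube, so they contribute zero to $c\cdot\Pi$. Any other simplex meeting $\Pi$ would have a deleted vertex.

The expected number of added points is $o(L'^q)$. By the law of large numbers, $m_{L'}/L'^q$ is thus bounded by a variable that converges in mean to $\mathbb Em_L/L^q$. Optimizing over $L$ gives $\mathbb E(m_{L'}/L'^q-\sigma_0)_+\to0$. Since $\mathbb Em_{L'}/L'^q\ge\sigma_0$, convergence in mean follows.

Thinning a process and its minimum cut shows that $\mathbb Em_L(\mu')\le(\mu'/\mu)\mathbb Em_L(\mu)$ for $\mu'<\mu$.

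Finally, let $z=\sum t_iv_i$ be a point of a $p$-simplex. In the Čech case, $\sum t_i|v_i-z|^2\le1$. In the Rips case,
$$\sum_i t_i|v_i-z|^2=\tfrac12\sum_{i,j}t_it_j|v_i-v_j|^2\le\frac p{2p+2}.$$
Deleting the points within $1$, respectively $\sqrt{p/(2p+2)}$, of $\Pi$ therefore removes all $p$-simplices that meet $\Pi$. The rim adds $O(\mu L^{q-1})$ points in expectation. ∎

Define $\tau(\mu)=\sup_{\mu'<\mu}\sigma_0(\mu')/\mu'$ and, for finite $\mu$, $\sigma(\mu)=\mu\tau(\mu)$. Then $\sigma$ is left-continuous, and $\sigma_0(\mu')\le\sigma(\mu)\le\sigma_0(\mu)$ for $\mu'<\mu$.

For a set $Y$ in a box, identifying points with their images gives
$$K_{r/(1+\zeta)}(\Phi Y)\subset K_r(Y)\subset K_r(\Phi Y).\tag{2}$$
For Čech complexes, the first inclusion follows from Kirszbraun's theorem. Since $\pi$ moves simplices by $O(r^2)$, we also have $\pi(c)\cdot D=\Phi(c)\cdot\Pi$ for the chains considered below.

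### 4.2 The upper bound

**Proposition 4.2.** Suppose that $nr^d\to\lambda'\in(0,\infty)$. For all finite $\lambda>\lambda'$ and all $\delta>0$, whp
$$r^q\operatorname{cut}_r(X,\gamma)\le\operatorname{Cut}(\gamma,\sigma(\lambda\rho))+\delta.$$

*Proof.* Choose a nearly optimal cycle $S$ of finite mass, and apply Lemma 2.1 with small $\varepsilon$. The process $\Phi_i(X\cap Q_i)/r$ can be coupled to lie inside a homogeneous process of some intensity $\mu_i<\lambda\inf_{Q_i}\rho$. By Lemma 4.1, whp it has a pinned cut of size at most $(\sigma_0(\mu_i)+\varepsilon)(\ell_i/r)^q$.

Let $A$ be the union of these cuts, together with all points within $20r$ of $\operatorname{spt}E\cup\bigcup_i\partial D_i$. Here $E$ is the deterministic chain of Lemma 2.1(1). Since $\sigma_0(\mu_i)\le\sigma(\lambda\rho)$ on $Q_i$, whp
$$r^q|A|\le\mathbf M_{\sigma(\lambda\rho)}(S)+O(\varepsilon).$$

Let $c$ be a $p$-cycle of $K_r(X\setminus A)$, and let $c_i$ consist of its simplices with all vertices in $Q_i$. The boundary of $c_i$ lies in the rim, so $\pi(c_i)\cdot D_i=0$ by (2). The other simplices miss $D_i$, and all simplices miss $E$. Hence $\pi(c)\cdot S=0$. As $\gamma\cdot S\ne0$, the set $X\setminus A$ does not carry $\gamma$. ∎

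### 4.3 The lower bound

**Proposition 4.3.** Suppose that $nr^d\to\lambda\in(\lambda_0,\infty)$. For every $\delta>0$, whp
$$r^q\operatorname{cut}_r(X,\gamma)\ge\operatorname{Cut}(\gamma,\sigma(\lambda\rho))-\delta.$$

*Proof.* Let $A$ be a minimum cut and $B=B(X\setminus A)$. Whp $|A|\le Cr^{-q}$, by Proposition 4.2. Every point of $X\cap B$ lies in $A$, so Lemma 3.4 shows that $B$ has at most $Cr^{-q}$ cells. Proposition 3.3 now gives a random cycle $S_n$ of mass at most some constant $m$. Below, $C$ may depend on $\lambda$ and $m$, but not on $\varepsilon$, $\beta$ or the boxes.

**Step 1: Finitely many boxes suffice.** Fix a small $\beta>0$. The $q$-cycles $S$ with $\mathbf M(S)\le m$ and $\gamma\cdot S\ne0$ form a compact set, by (G2). For each of them, use monotone convergence to choose $\lambda'<\lambda$ with
$$\mathbf M_{\sigma(\lambda'\rho)}(S)\ge\operatorname{Cut}(\gamma,\sigma(\lambda\rho))-\beta.\tag{3}$$
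Apply Lemma 2.1 to $S$ with a small $\varepsilon\le\beta^2$. Then each process $(1+\zeta)\Phi_i(X\cap Q_i)/r$ contains a homogeneous one of intensity $\mu_i=\lambda'\sup_{Q_i}\rho$.

Lemma 2.1(2) holds on a neighborhood of $S$, and finitely many such neighborhoods cover the compact set. Only finitely many deterministic boxes are thus involved, and the estimate of Lemma 4.1 holds whp in all of them. Let $S$ be a chosen cycle whose neighborhood contains $S_n$. Let $Q$ be one of its boxes, with data $\ell,a,D,\mu$. We will turn $A\cap Q$ into a pinned cut.

**Step 2: A thin region joining $S_n$ to the disk.** Inside $(1-\beta)Q$ we have $S_n-aD=\partial R$, with $\mathbf M(R)\le C\varepsilon\ell^{q+1}$. Apply (G1) to $R$ with $h=r$. This gives $\partial R=\partial(P+E)$, where $P$ has at most $C\varepsilon(\ell/r)^{q+1}$ faces.

A connected component of $P$ that stays farther than $Cr$ from $\operatorname{spt}\partial R$ is a cycle, and we discard it. Put $R'=\pi(P+E)$, so that $\partial R'=\partial R$. Let $V$ be the set of points of $(1-2\beta)Q$ within $2\Lambda r$ of $B\cup D\cup\operatorname{spt}R'$.

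The support of $\partial R$ lies in $\operatorname{spt}S_n\cup D\cup(M\setminus(1-\beta)Q)$. So every component of $P$ that comes near $V$ either comes within $O(r)$ of $B\cup D$, or has diameter at least $\beta\ell/3$. The part of $E$ near $V$ is within $O(r)$ of $B\cup D$. It follows that $V$ is covered by large connected sets with at most $C\varepsilon(\ell/r)^{q+1}+Cr^{-q}$ cells in total. By Lemma 3.4, for small $r$,
$$|X\cap V|\le C\varepsilon(\ell/r)^{q+1}.$$

**Step 3: Pinning the cut.** By averaging, there is $t\in[1-4\beta,1-3\beta]$ such that at most $C(\varepsilon/\beta)(\ell/r)^q$ points of $X\cap V$ are within $3r$ of $\partial(tQ)$. Let $A'$ consist of these points, of $A\cap Q$, and of the points in $Q\setminus(1-5\beta)Q$ within $20r$ of $D$. The last region is deterministic, so whp
$$|A'|\le|A\cap Q|+C\beta(\ell/r)^q.$$

We check that $A'$ is a pinned cut in the rescaled chart. It contains the required points of the rim. Let $c$ be a surviving chain with boundary in the rim. By (2), it is a chain of $K_r(X\setminus A)$. Let $c'$ consist of its simplices with all vertices in $tQ$. The simplices of $c-c'$ miss the disk, by the choice of $A'$.

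The vertices of $\partial c'$ lie within $3r$ of $\partial(tQ)$ and were not deleted. They are therefore farther than $2\Lambda r$ from $B\cup D\cup\operatorname{spt}R'$. This gives $\pi(c')\cdot\partial R'=0$, and $(*)$ gives $\pi(c')\cdot S_n=0$. As $\pi(c')$ lies in $(1-\beta)Q$ and $a\ne0$, we get $\pi(c')\cdot D=0$, as required.

**Step 4: Summation.** Lemma 4.1 yields $r^q|A\cap Q|\ge(\sigma_0(\mu)-C\beta)\ell^q$. On $Q$ we have $\sigma_0(\mu)\ge\sigma(\lambda'\rho)$. Summing over the boxes of $S$ gives
$$r^q|A|\ge\mathbf M_{\sigma(\lambda'\rho)}(S)-C\beta.$$
By (3), it suffices to take $\beta$ small. ∎

### 4.4 Proof of Theorem 1.3

**Finite $\lambda$.** The lower bound is Proposition 4.3. For the upper bound, take $\lambda'\in(\lambda_0,\lambda)$. Split $X$ into independent processes $X'$ and $X''$, where $X'$ has intensity $\lambda'r^{-d}\rho$. Let $A$ be a minimum cut of $X'$, whose size is bounded by Proposition 4.2.

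As above, $B=B(X'\setminus A)$ whp has at most $Cr^{-q}$ cells, with $C$ independent of $\lambda'$. Add to $A$ the points of $X''$ within $2\Lambda r$ of $B$. By independence, whp there are at most $C(\lambda-\lambda')r^{-q}$ of them. By $(*)$, the result is a cut of $X$. Let $\lambda'\uparrow\lambda$.

**Infinite $\lambda$.** Fix a finite $\mu>\lambda_0$. The process $X$ contains $\lfloor nr^d/\mu\rfloor$ disjoint processes of intensity $\mu r^{-d}\rho$, and a cut of $X$ cuts each of them. By Markov's inequality, whp all but a vanishing fraction of these satisfy Proposition 4.3. This gives the asymptotic lower bound $\operatorname{Cut}(\gamma,\tau(\mu\rho)\rho)$, which tends to $\tau(\infty)\operatorname{Cut}(\gamma,\rho)$ as $\mu\to\infty$. The upper bound follows by deleting the sample points in the following set.

**Lemma 4.4.** For every $\varepsilon>0$ and all small $r$, there is a Borel set $B\subset M$ with $\rho(B)\le r^p(\tau(\infty)\operatorname{Cut}(\gamma,\rho)+\varepsilon)$ such that no finite subset of $M\setminus B$ carries $\gamma$ at scale $r$.

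*Proof.* Take a small $\delta\le\eta_0$, and work at scale $r_1=r/(1-2\delta)$ with $\eta=\delta$. Let $X'$ be a Poisson process of intensity $n'\rho$, where $n'r_1^d=\lambda(\delta,\delta)$. Let $A$ be a minimum cut of $X'$ and $B=B(X'\setminus A)$. By Lemma 3.4 and Proposition 4.2, whp
$$(1-\delta)n'\rho(B)\le|A|\le n'r_1^p\big(\tau(\infty)\operatorname{Cut}(\gamma,\rho)+\delta\big).$$
Fix such an outcome, and let $Y\subset M\setminus B$ be finite. Send each point of $Y$ to a point of $X'\setminus A$ in its cell, if there is one. Otherwise leave it in place; it then lies in a cluster more than $3\Lambda r_1$ from $B$.

This defines a simplicial map $K_r(Y)\to K_{r_1}(Y')$, where $Y'$ satisfies the hypothesis of $(*)$. The map commutes with $\pi$ up to homotopy. Since $Y'$ does not carry $\gamma$, neither does $Y$. ∎

**The constants.** The upper bounds on $\tau(\infty)$ are in Lemma 4.1. For the lower bounds we use an observation that is also needed in Section 5.

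**Lemma 4.5.** Suppose that a cycle representing $\gamma$ lies within distance $r'<r$ of a finite set $Y\subset M$. Then $Y$ carries $\gamma$ in the Čech complex at scale $r$, and in the Rips complex at scale $2r$.

*Proof.* Take a homologous singular cycle in a tiny neighborhood of the given one, and subdivide it finely. Send each vertex to a nearest point of $Y$. The vertices of each simplex land in a ball of radius $r$. The projection of the resulting cycle is homotopic to the singular cycle. ∎

Apply Lemma 4.4 to the flat torus $\mathbb T^p\times\mathbb T^q$, with $\rho=1$ and $\gamma=[\mathbb T^p]$. The cycle $\mathbb T^q$ shows that $\operatorname{Cut}(\gamma,1)\le1$. In the Čech case, each slice $\mathbb T^p\times\{y\}$ contains a $p$-ball of radius $(1-\varepsilon)r$ that lies in $B$. Otherwise, by compactness and Lemma 4.5, a finite subset of the slice outside $B$ would carry $\gamma$.

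Integrating over $y$ and letting $\varepsilon\to0$ gives $\tau(\infty)\operatorname{Cut}(\gamma,1)\ge\omega_p$. Hence $\tau(\infty)=\omega_p$ and $\operatorname{Cut}(\gamma,1)=1$. In the Rips case the same argument applies with half the radius. ∎

## 5 Asymptotics of the maximum homological flow

In this section $K_r$ is the Čech complex. We first bound the weight of a single carrying set.

**Proposition 5.1.** Let $f>0$ be continuous. As $r\to0$, uniformly over sets $Y\subset M$ that carry $\gamma$,
$$r^p\sum_{y\in Y}f(y)\ge\frac{\theta_p}{\omega_p}\operatorname{Area}(\gamma,f)-o(1).$$

*Proof.* We may assume $|Y|\le Cr^{-p}$. Fix a small $\varepsilon>0$. A maximal $\varepsilon r$-separated subset of $Y$ carries $\gamma$ at scale $(1+\varepsilon)r$, and its complex has bounded degree. Projecting a representative gives a cycle $Z$ in $\gamma$ of mass at most $m=m(\varepsilon)$. It lies within $r_1=(1+2\varepsilon)r$ of $Y$.

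The cycles $S$ in $\gamma$ of mass at most $m$ form a compact set. For each, choose boxes as in Lemma 2.1, and choose $\beta>0$ with $\|S\|(Q_i\setminus(1-2\beta)Q_i)\le\varepsilon\ell_i^p$. By (G2), we may assume that $S$ belongs to a fixed finite list and that $Z-S=\partial R$, with $\mathbf M(R)\le c\varepsilon\beta\ell_i^{p+1}$ for all $i$.

Fix a box $Q$, and let $\Psi$ consist of the first $p$ coordinates of its chart. For some $t\in[1-2\beta,1-\beta]$, the slice of $R$ by $\partial(tQ)$ has mass at most $\varepsilon\ell^p$. Every $(p+1)$-chain in $\mathbb R^p$ vanishes. So $\Psi(Z|_{tQ})$ differs from a non-zero multiple of the cube $(-\ell/2,\ell/2)^p$ by a chain of mass at most $3\varepsilon\ell^p$. For small $r$, the $r_1$-balls around $\Psi(Y\cap Q)$ therefore cover all of this cube except a set of volume at most $3\varepsilon\ell^p$.

Put $\alpha=\varepsilon^{1/(p+1)}$. Take a maximal $r_1$-separated set among the points of the cube farther than $(1+\alpha)r_1$ from all centers. The $\alpha r_1$-balls around these points are disjoint and uncovered, so there are at most $C\alpha(\ell/r)^p$ of them. Adding them as centers gives a covering of the cube with radius $(1+\alpha)r_1$. Its periodic extension has density at least $\theta_p$. Hence
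$$|Y\cap Q|\ge(\theta_p/\omega_p-C\alpha)(\ell/r)^p.$$
Multiply by $\inf_Qf$, sum over the boxes, and let $\varepsilon\to0$. ∎

**Proof of Theorem 1.5.** For any $f$, the value of a fractional packing times the least $f$-weight of a carrying set is at most $\sum_{x\in X_n}f(x)$. This sum is $(1+o(1))n\int f\rho$ in probability. Proposition 5.1 thus gives the upper bound for $\operatorname{flow}^*$.

For the lower bound on $\operatorname{flow}$, write $F=\operatorname{Flow}(\gamma,\rho)$. We may assume $F>0$, and Theorem 1.7 with the upper bound shows that this always holds. Fix a small $\varepsilon>0$. We proceed in three steps.

**Step 1: Spreading cycles over $M$.** Let $v\in\mathbb R^N$ be random, with a smooth density supported near zero, and put $\Theta(x)=\pi(x+v)$. If the support is small enough, $\Theta$ is a $(1+\varepsilon)$-Lipschitz diffeomorphism of $M$ that is homotopic to the identity. It pushes $\rho$ to a density at most $(1+\varepsilon)\rho$. The point $\Theta(x)$ has a jointly continuous density $\kappa(x,y)$, obtained by integrating along normal spaces.

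For a probability measure $w$ on $M$, put $f_w(x)=\int\kappa(x,y)\rho(y)^{-1}dw(y)$. Then $\int f_w\rho\le1+\varepsilon$. Apply the definition of $F$ to $f_w$ plus a tiny constant. This gives a cycle $Z$ in $\gamma$, of finite mass, with $\mathbf M_{f_w}(Z)\le(1+2\varepsilon)/F$.

As this holds for every $w$, the Hahn–Banach theorem in $C(M)$ gives finitely many cycles $Z_j$ in $\gamma$ and probabilities $t_j$ such that
$$\sum_jt_j\int\kappa(x,y)\,d\|Z_j\|(x)\le\frac{1+3\varepsilon}{F}\rho(y)\quad\text{for all }y\in M.\tag{4}$$

**Step 2: Covering the cycles.** Apply Lemma 2.1(1) to each $Z_j$, with a parameter that is small in terms of $\varepsilon$, $\kappa$ and the masses of the $Z_j$. Cover the resulting cycle by balls of radius $(1-3\varepsilon)r$. On each disk, repeat a fixed nearly optimal covering of a large cube. On $\operatorname{spt}E$, use a maximal $r/2$-separated set.

Call the set of centers $Y_j$. It has a bounded number of points in any ball of radius $r$. Since $\kappa$ is uniformly continuous,
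$$r^p\sum_{x\in Y_j}\kappa(x,y)\le(1+C\varepsilon)\frac{\theta_p}{\omega_p}\int\kappa(x,y)\,d\|Z_j\|(x)+\varepsilon.$$
Choose $j$ with probability $t_j$, independently of $\Theta$. The random set $\Theta(Y_j)$ covers a cycle in $\gamma$ with radius $(1-2\varepsilon)r$. By (4), its intensity is at most $(1+C\varepsilon)\theta_p\rho/(\omega_pFr^p)$.

**Step 3: Assigning sample points.** Take $\lfloor(1-C'\varepsilon)\omega_pFnr^p/\theta_p\rfloor$ independent copies of this random set. Partition $M$ into cells of diameter at most $\varepsilon r$. If $C'$ is large enough, the expected total number of centers in a cell $W$ is at most $(1-2\varepsilon)n\rho(W)$.

Each copy contributes a bounded number of centers to $W$, and $n\rho(W)/\log n\to\infty$. By Chernoff's bound, whp every cell contains more sample points than centers. Replace the centers by distinct sample points in the same cells. The resulting sets are disjoint, and each carries $\gamma$ by Lemma 4.5. ∎

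**Proof of Corollary 1.6.** We showed that $\operatorname{Cut}(\gamma,1)=1$ in Section 4.4. Averaging over the slices $\mathbb T^p\times\{y\}$ gives $\operatorname{Area}(\gamma,f)\le\int f$. Equality holds for $f=1$, because every representative projects onto $\mathbb T^p$. So $\operatorname{Flow}(\gamma,1)=1$. ∎

## 6 An efficient certificate of robustness

We prove Theorem 1.7 by looking for representatives near the skeleta of shifted grids, in the spirit of [9].

**The algorithm.** Partition $\mathbb R^N$ into cubes of side $h$, where $\eta_0r/4\le h\sqrt N\le\eta_0r/2$. Number the points of $X$ in each cube, and let $X^j$ consist of the $j$-th points of all cubes.

For $1\le q'\le N$, $1\le m\le|X|$ and $u\in(\mathbb Z/m)^N$, let $\Sigma_u$ be the set of points $x\in\mathbb R^N$ with $x_i\in h(u_i+m\mathbb Z)$ for at least $q'$ indices $i$. Let $X^j_u$ consist of the points of $X^j$ within $(\Lambda_0+2)r$ of $\Sigma_u$. For each pair $(q',m)$:

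1. List the pairs $(j,u)$ for which $\xi$ has a representative in $K_r(X^j_u)$.
2. Find the largest number $\Delta$ of listed sets that share a point.
3. Give each listed representative weight $1/\Delta$.

Output the best of these packings. There are polynomially many sets, and each test is a linear system of polynomial size. A vertex cut meets every listed set, so its size is at least the value of the packing.

**Analysis on samples.** Suppose that $X=X_n$ and $nr^d\ge C\log n$. Whp every ball of radius $\eta_0r/2$ centered on $M$ contains at least $cnr^d$ points. Such a ball meets a bounded number of cubes. So for $j\le c'nr^d$, every point of $M$ is within $\eta_0r$ of $X^j$. In particular, $\pi_*:H_p(K_r(X))\to H_p(M)$ is an isomorphism, by Lemma 3.2.

Take $q'=q$ and $m=\lfloor s/h\rfloor$, where $s>0$ is a constant much smaller than the width of a tubular neighborhood of $M$. Then $m\le n$ for large $n$. Let $G$ be the set of points of $M$ at distance less than $r$ from $\Sigma_u$. We claim that $H_p(G)\to H_p(M)$ is onto.

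If not, (D) gives a $q$-cycle in $M\setminus\Sigma_u$ that is non-zero in $H_q(M)$. The complement of $\Sigma_u$ deformation retracts onto the $(q-1)$-skeleton of the dual grid, moving points by at most $s\sqrt N$. The cycle therefore bounds in the tubular neighborhood, and hence in $M$. This contradiction proves the claim.

For $j\le c'nr^d$, the set $X^j_u$ is dense at every point of $G$. By Lemma 3.2 it carries $\pi_*\xi$, so $(j,u)$ is listed. Thus at least $cnr^dm^N$ pairs are listed. Each point belongs to one set $X^j$, and lies near $\Sigma_u$ for at most $Cm^{N-q}$ shifts. The value is therefore at least $cnr^dm^q\ge c''nr^p$.

Finally, fix a smooth singular cycle in each of the finitely many classes of $H_q(M)$. One of them has non-zero intersection with $\pi_*\xi$. The points within $3r$ of it form a cut, and whp there are at most $Cnr^p$ of them. ∎

## A Omitted proofs

### A.1 Proof of Lemma 2.1

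By (G3), near $\|S\|$-almost every point $x$, the cycle agrees with a constant non-zero multiple of a $C^1$ submanifold, up to a chain of density zero at $x$. Consider boxes at $x$ whose central disks are tangent to this submanifold. In the chart rescaled by $1/\ell$, the chain $S|_Q$ converges to a multiple of the unit $k$-cube in the flat norm, and its mass converges to one.

This gives the estimates for a single box, for all small $\ell$. Retracting onto the closed cube, we may take $E_i$ and $R_i$ in the closure of $Q_i$. Vitali's covering theorem provides finitely many such boxes with disjoint closures that cover all but $\varepsilon$ of the mass.

For (1), the cycle $S$ is homologous to $\sum a_iD_i+E_0$, where $E_0$ is $\sum E_i$ plus the part of $S$ outside the boxes. We have $\mathbf M(E_0)\le\varepsilon(1+2\mathbf M(S))$, and $\partial E_0$ lies in $\bigcup\partial D_i$. Write $E_0=P+E'+\partial R$ by (G1) with $h=r$, and put $E=\pi(P+E')$. The chain $P$ has at most $C\mathbf M(E_0)r^{-k}$ faces. The support of $E'$ is covered by $O(r^{1-k})$ balls of radius $r$.

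For (2), note that $\partial E_i$ lies in $\partial Q_i$. Apply (G1) to $E_i$ in the chart, with $h=c\beta\ell_i$. If $\varepsilon$ is small in terms of $\beta$, the grid part has mass less than $h^k$, and so vanishes. Inside $(1-\beta)Q_i$, the chain $E_i$ is thus the boundary of a chain of mass at most $C\varepsilon\ell_i^{k+1}$. By (G2), if $S'$ is close enough to $S$, then $S'-S$ bounds a chain of mass at most $\varepsilon\min_i\ell_i^{k+1}$. Add these two chains to $R_i$. ∎

### A.2 Proof of Lemma 3.1

We remove vertices in order of decreasing distance from $x$. Let $v$ be a farthest remaining vertex, with $s=|v-x|>r/2$. Put $\alpha=1/(2\Lambda_0^2)=10\eta_0$ and $w'=(1-\alpha)v+\alpha x$.

The point $w'$ is within $O(r^2)$ of $M$, so some $w\in Y$ has $|w-w'|\le2\eta_0r$. Since $\alpha s>5\eta_0r$, we have $|w-x|<s$, and $w$ has not been removed. If $|u-x|\le s$ and $|u-v|\le r$, then
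$$|u-w'|^2=(1-\alpha)|u-v|^2+\alpha|u-x|^2-\alpha(1-\alpha)s^2\le(1-\alpha)r^2+\alpha^2s^2\le(1-\alpha/2)r^2.$$
Hence $|u-w|\le(1-\alpha/4+\alpha/5)r<r$.

Let $\sigma$ be a remaining simplex that contains $v$. In the Rips case, apply this estimate to each vertex $u$ of $\sigma$. In the Čech case, apply it to the center $u$ of the smallest ball enclosing $\sigma$, which lies in the convex hull of $\sigma$. In both cases $\sigma\cup\{w\}$ is a simplex. So the link of $v$ is a cone, and removing $v$ preserves the homotopy type.

We end with the non-empty set $Y\cap B(x,r/2)$, which spans a simplex. ∎
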